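\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}{Remark}

\title{Eigenvalues of complex Jacobi operators and complex space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

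\begin{document}

\begin{abstract}
An almost Hermitian manifold is complex Osserman if the Jacobi operators of its complex lines all have the same eigenvalues. Brozos-V\'azquez and Gilkey showed that in real dimension four this condition, together with the K\"ahler curvature identity, forces the holomorphic sectional curvature to be constant.

We prove this in every dimension. Along the way we determine all complex Osserman algebraic curvature tensors, with or without the K\"ahler identity.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobi operator $\cJ(z)\colon x\mapsto R(x,z)z$ of a Riemannian manifold records the sectional curvatures of the planes through a unit vector $z$. Osserman \cite{Oss90} conjectured that its eigenvalues are constant only on flat and locally rank one symmetric spaces. For the work of Chi and Nikolayevsky on this conjecture, see \cite{Chi88,Nik04,Nik05}. On an almost Hermitian manifold it is natural to attach an operator to the complex line through $z$ instead. This is the \emph{complex Jacobi operator}
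\[
\Phi(z):=\cJ(z)+\cJ(Jz).
\]
The corresponding spectral problem was introduced and studied in \cite{BGG08,BG08} and \cite[Chapter~5]{Gil07}. For K\"ahler metrics it was solved in real dimension four in \cite{BG13}.

Theorem~\ref{thm:A} below solves the K\"ahler problem in all dimensions.

Call a curvature tensor \emph{complex Osserman} if it is invariant under $J$ and the eigenvalues of $\Phi(z)$, counted with multiplicity, do not depend on the unit vector $z$. A manifold is \emph{pointwise complex Osserman} if its curvature tensor has this property at each point. The eigenvalues are allowed to vary with the point. The \emph{K\"ahler identity} is the relation $R(x,y)J=JR(x,y)$, which holds on every K\"ahler manifold.

\begin{main}\label{thm:A}
Let $(M,g,J)$ be a connected almost Hermitian manifold of real dimension $2n\geq4$ that satisfies the K\"ahler identity. Then $M$ is pointwise complex Osserman if and only if it has constant holomorphic sectional curvature.
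\end{main}

Under the K\"ahler identity we have $\Phi(z)=JR(z,Jz)$. Thus Theorem~\ref{thm:A} also characterizes the complex space forms as the K\"ahler manifolds whose skew-symmetric curvature operators $R(z,Jz)$ have constant eigenvalues. This is the condition considered in \cite{GI02}.

Two algebraic results lie behind Theorem~\ref{thm:A}. The first does not assume the K\"ahler identity. Let $V$ be a Hermitian vector space of complex dimension $n\geq2$, and for $v\in V$ write $P_v$ for the operator $x\mapsto\ip{x}{v}v$.

\begin{main}\label{thm:B}
A $J$-invariant algebraic curvature tensor on $V$ is complex Osserman if and only if
\begin{equation}\label{eqn:model}
\Phi(z)=a|z|^2I+b\,P_{Lz}+c\,P_{\sigma z}\qquad(z\in V),
\end{equation}
where $a,b,c\in\R$, $L$ is a unitary operator with $L^2=I$, $\sigma$ is an antiunitary operator with $\sigma^2=\pm I$, and $(L\sigma)^2=-I$ in case $bc\neq0$. Every such $\Phi$ comes from a curvature tensor, which is unique up to adding a curvature tensor of type $(4,0)+(0,4)$.
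\end{main}

The K\"ahler identity eliminates almost all of these tensors.

\begin{main}\label{thm:C}
A complex Osserman tensor that satisfies the K\"ahler identity either has constant holomorphic sectional curvature, or has $\Phi(z)=c\,P_{\sigma z}$ with $c\neq0$ and $\sigma^2=I$. In particular, its complex Jacobi operator never has three distinct eigenvalues.
\end{main}

Here is an outline of the proofs.

For Theorem~\ref{thm:B}, the eigenspaces of $\Phi$ split the trivial bundle $\PP(V)\times V$. A duality between $z$ and the eigenvectors of $\Phi(z)$ shows that the Chern roots of the summands are distinct roots of unity. An integrality argument then leaves one large eigenspace, of codimension at most two. On its complement we use the fact that $\Phi$ is a polynomial in $z$ and $\bar z$. A simple eigenvalue has a polynomial eigenvector, and comparing its degree with its Chern class shows that it is linear or antilinear (Proposition~\ref{prop:simple}). For a double eigenvalue there is no preferred eigenvector. We show that the eigenspace nevertheless contains one line that moves holomorphically and one that moves antiholomorphically. By duality these lines define involutions of $\PP(V)$, and so they are given by a linear and an antilinear map (Proposition~\ref{prop:double}).

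Theorem~\ref{thm:C} follows by antisymmetrizing Eq.~\eqref{eqn:model}. The second family in Theorem~\ref{thm:C} exists for every $n\geq2$, so Theorem~\ref{thm:A} is not a statement about a single tangent space. We exclude this family with the second Bianchi identity. It forces first $J$, and then the conformal class of the quadratic form defined by $\sigma$, to be parallel. The curvature does not preserve that conformal class.

The closest earlier work is \cite{BG13}. It contains Theorem~\ref{thm:A} for $n=2$, and a classification, in all dimensions, of the complex Osserman K\"ahler tensors that do not have three eigenvalues. So what is new in Theorem~\ref{thm:C} is the three-eigenvalue case. Without the K\"ahler identity, \cite{BG08} determines the possible multiplicities of the eigenvalues and studies the examples built from Clifford families; see also \cite[Chapter~5]{Gil07}. To our knowledge, Theorem~\ref{thm:A} for $n\geq3$ and the general classification in Theorem~\ref{thm:B} were open.

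Several of our preliminary steps are known, and we prove them only to keep the paper self-contained. The extent to which $\Phi$ determines $R$ is the subject of \cite{BGG08}. The duality in Lemma~\ref{lem:dual} is the complex form of Raki\'c's duality principle \cite{Rak99}. Proposition~\ref{prop:mult} is the multiplicity restriction of \cite{BG08}, which goes back to the work of Glover, Homer and Stong \cite{GHS82} on splittings of bundles over projective space. The idea of studying eigenbundles topologically is due to Chi \cite{Chi88}.

Theorem~\ref{thm:B} describes the complex Jacobi operators of an arbitrary complex Osserman almost Hermitian manifold at each point. We do not classify these manifolds in the absence of the K\"ahler identity.

Section~\ref{sec:prelim} fixes notation, constructs the model tensors and proves the duality. Section~\ref{sec:bundles} treats the eigenbundles. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sec:tensors}, and Theorem~\ref{thm:A} in Section~\ref{sec:bianchi}. The appendix contains the integrality argument, which concerns arbitrary vector bundles on projective space.

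\section{Preliminaries}\label{sec:prelim}

\subsection{Complex Jacobi operators}
Let $(V,g)$ be a Euclidean space of dimension $2n\geq4$ with an orthogonal complex structure $J$. We regard $V$ as a complex vector space, with the Hermitian product $\ip{x}{y}:=g(x,y)+i\,g(x,Jy)$, which is linear in $x$. For $x\in V$ put
\[
x':=\tfrac12(x-iJx)\in V^{1,0},\qquad x'':=\tfrac12(x+iJx)\in V^{0,1}.
\]
Real tensors are extended complex multilinearly to $V^{1,0}\oplus V^{0,1}$. Thus $g(x',y'')=\frac12\ip{x}{y}$.

Let $R(x,y,z,w)=g(R(x,y)z,w)$ be an algebraic curvature tensor. It is \emph{$J$-invariant} if $R(Jx,Jy,Jz,Jw)=R(x,y,z,w)$. Equivalently, it has components of types $(4,0)$, $(2,2)$ and $(0,4)$ only. We assume this from now on.

The operator $\Phi(z)$ is symmetric and commutes with $J$, so it is Hermitian. It is quadratic in $z$ and satisfies $\Phi(Jz)=\Phi(z)$. Hence $\Phi(z)=\Phi(z,z)$ for a unique operator $\Phi(z,w)$ that is linear in $z$ and antilinear in $w$, and $\Phi(z,w)^*=\Phi(w,z)$. We will often use the fact that a polynomial identity in $z$ and $\bar z$ remains true when $\bar z$ is replaced by an independent variable $\bar w$. The holomorphic sectional curvature at a unit vector is
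\[
H(z)=R(z,Jz,Jz,z)=\ip{\Phi(z)z}{z}.
\]

\begin{lem}\label{lem:basic}
Let $R$ be $J$-invariant.
\begin{enumerate}
\item For all $z,w,x,v\in V$,
\begin{equation}\label{eqn:selfdual}
\ip{\Phi(z,w)x}{v}=\ip{\Phi(x,v)z}{w}.
\end{equation}
\item $\Phi$ depends only on the $(2,2)$-component of $R$, and determines it.
\item $R$ satisfies the K\"ahler identity if and only if it has type $(2,2)$ and $\ip{\Phi(z,w)x}{v}$ is symmetric in $z$ and $x$. In that case
\begin{equation}\label{eqn:kahler}
R(z',x')=0,\qquad R(z',w'')x'=\tfrac12\bigl(\Phi(z,w)x\bigr)'.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
We have $z\otimes z+Jz\otimes Jz=2(z'\otimes z''+z''\otimes z')$. Since $R$ has no components of type $(3,1)$ or $(1,3)$,
\[
\ip{\Phi(z)x}{x}=4R(x',z',z'',x'')+4R(x',z'',z',x'').
\]
The right side is symmetric in $z$ and $x$, and polarization gives (1). Now polarize the formula itself, and use the first Bianchi identity
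\begin{equation}\label{eqn:first}
R(x',z',w'',v'')=R(x',w'',z',v'')-R(z',w'',x',v'').
\end{equation}
The result is
\begin{equation}\label{eqn:PhiR}
\ip{\Phi(z,w)x}{v}=8R(x',w'',z',v'')-4R(z',w'',x',v'').
\end{equation}
Together with the equation obtained by exchanging $z$ and $x$, this determines $R(x',w'',z',v'')$. By Eq.~\eqref{eqn:first} and the symmetries of $R$, it determines the whole $(2,2)$-component. This proves (2).

The K\"ahler identity says that $R(x',z',\cdot,\cdot)=0$ for all $x,z$. This holds exactly when $R$ has type $(2,2)$ and Eq.~\eqref{eqn:first} vanishes. So (3) follows from Eq.~\eqref{eqn:PhiR}.
\end{proof}

\subsection{Model tensors}\label{subsec:models}
Let $\sigma$ be antiunitary, that is, $g$-orthogonal and anticommuting with $J$. The form
\begin{equation}\label{eqn:s}
s(z,x):=\ip{x}{\sigma z}
\end{equation}
is complex bilinear and nondegenerate, and $s(x,z)=\ip{x}{\sigma^{-1}z}$. So $s$ is symmetric exactly when $\sigma^2=I$, and alternating exactly when $\sigma^2=-I$. Let $L$ be a unitary involution, and apply this remark to $L\sigma$. We find that
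\begin{equation}\label{eqn:orth}
\ip{Lz}{\sigma z}=0\ \text{ for all }z\quad\Longleftrightarrow\quad(L\sigma)^2=-I.
\end{equation}

For a $g$-symmetric operator $S$ and a $g$-skew operator $T$ there are the standard algebraic curvature tensors
\begin{align*}
R_S(x,y)z&:=g(Sy,z)Sx-g(Sx,z)Sy,\\
R_T(x,y)z&:=g(Ty,z)Tx-g(Tx,z)Ty-2g(Tx,y)Tz.
\end{align*}
Their Jacobi operators are $x\mapsto g(Sz,z)Sx-g(x,Sz)Sz$ and $x\mapsto3g(x,Tz)Tz$. The tensors are $J$-invariant whenever $S$, respectively $T$, commutes or anticommutes with $J$. Their complex Jacobi operators include the following.
\[
\begin{array}{c|c|c|c|c}
R&R_I&R_{JL}&R_\sigma\ \ (\sigma^2=-I)&R_\sigma\ \ (\sigma^2=I)\\ \hline
\Phi(z)&2|z|^2I-P_z&3P_{Lz}&3P_{\sigma z}&-P_{\sigma z}
\end{array}
\]
In particular, $\frac12R_I+\frac16R_J$ has $\Phi(z)=|z|^2I$.

\begin{lem}\label{lem:models}
Every $\Phi$ as in Theorem~\ref{thm:B} is the complex Jacobi operator of a complex Osserman tensor.
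\end{lem}

\begin{proof}
Take the appropriate linear combination of the tensors above. For a unit vector $z$, the operators $P_{Lz}$ and $P_{\sigma z}$ are projections of rank one. If both occur, they are mutually orthogonal by Eq.~\eqref{eqn:orth}. So the spectrum does not depend on $z$.
\end{proof}

\subsection{Duality}
In the rest of this section and in Sections~\ref{sec:bundles} and~\ref{sec:tensors}, $R$ is complex Osserman. Let $\mu_1,\dots,\mu_r$ be the distinct eigenvalues of $\Phi$ on unit vectors, with complex multiplicities $m_1\geq\dots\geq m_r$. The eigenspaces form real analytic subbundles $E_1,\dots,E_r$ of the trivial bundle $\PP\times V$, where $\PP:=\PP(V)\cong\C\PP^{n-1}$. We write $E_i(z)$ for the fibre over $\C z$.

\begin{lem}\label{lem:dual}
For nonzero $z,x\in V$ we have $x\in E_i(z)$ if and only if $z\in E_i(x)$.
\end{lem}

\begin{proof}
Let $z$ and $x\in E_i(z)$ be unit vectors. Given a smooth curve $z_\tau$ of unit vectors with $z_0=z$, choose a smooth curve of unit vectors $x_\tau\in E_i(z_\tau)$ with $x_0=x$. Then $\ip{\Phi(z_\tau)x_\tau}{x_\tau}=\mu_i$. Differentiate at $\tau=0$. The variation of $x_\tau$ contributes nothing, because $x$ is an eigenvector. By Eq.~\eqref{eqn:selfdual}, what remains is the derivative of $\ip{\Phi(x)z_\tau}{z_\tau}$. Thus $z$ is a critical point of the quadratic form of $\Phi(x)$ on the unit sphere, with critical value $\mu_i$.
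\end{proof}

Consider the incidence manifold
\[
\Gamma_i:=\{(\ell,\ell')\in\PP\times\PP:\ \ell'\subseteq E_i(\ell)\}.
\]
The first projection identifies it with the projective bundle $\PP(E_i)$, so $\Gamma_i$ is compact, connected and orientable. By Lemma~\ref{lem:dual} it is invariant under the exchange of the two factors. In particular, \emph{the second projection $\Gamma_i\to\PP$ is a submersion}.

\section{Eigenbundles}\label{sec:bundles}

Assume that $r\geq2$, and put $t:=c_1(\cO(1))$, so that $H^*(\PP;\Z)=\Z[t]/(t^n)$. Since $m_i\leq n-1$, we may regard the total Chern class $c(E_i)$ as a polynomial in $\Z[t]$ of degree at most $m_i$.

\begin{prop}\label{prop:chern}
The polynomial $c(E_i)$ has degree $m_i$, and $\prod_ic(E_i)=1\pm t^n$ in $\Z[t]$. Hence
\[
c(E_i)=\prod_{j=1}^{m_i}(1+\zeta_{ij}t),
\]
where the $n$ numbers $\zeta_{ij}$ are distinct roots of unity.
\end{prop}

\begin{proof}
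Fix $i$ and put $k:=n-m_i$, so that $1\leq k\leq n-1$. Orthogonal projection $\ell'\to E_i(\ell)^\perp$ defines a section of $\Hom(\mathrm{pr}_2^*\cO(-1),\mathrm{pr}_1^*E_i^\perp)$ over $\PP\times\PP$. Its zero set is $\Gamma_i$. It is transverse to the zero section, since its restriction to each $\{\ell\}\times\PP$ is. Write $c(E_i^\perp)=\sum_{j=0}^k\gamma_jt^j$, with $\gamma_0=1$. Then the Poincar\'e dual of $\Gamma_i$ is
\[
\sum_{j=0}^k\gamma_j\,t_1^{\,j}t_2^{\,k-j},\qquad t_1:=\mathrm{pr}_1^*t,\quad t_2:=\mathrm{pr}_2^*t.
\]
The exchange of factors preserves the connected manifold $\Gamma_i$, so it preserves this class up to sign. Therefore $\gamma_k=\pm1$.

Now $\gamma_k$ is the product of the coefficients of $t^{m_j}$ in $c(E_j)$ over $j\neq i$. Each of these coefficients is therefore $\pm1$. Since $r\geq2$ and $i$ is arbitrary, this holds for every $j$. So $\prod_ic(E_i)$ has degree $n$ and leading coefficient $\pm1$. It is congruent to $1$ modulo $t^n$, because $\bigoplus_iE_i$ is trivial.
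\end{proof}

We call the numbers $\zeta_{ij}$ the \emph{roots} of $E_i$. Note that an eigenbundle of rank one has root $1$ or $-1$.

\begin{prop}\label{prop:mult}
We have $n-m_1\leq2$. If $m_2=2$, then $r=2$, $n\geq4$, and both eigenbundles satisfy $c_1(E_i)=0$.
\end{prop}

\begin{proof}
For $i\geq2$ we have $2m_i\leq n$. Suppose first that $(n,m_2)\neq(4,2)$. By Proposition~\ref{prop:roots} in the appendix, all roots of $E_2,\dots,E_r$ lie in $\{1,-1\}$. They are distinct, so $m_2+\dots+m_r\leq2$. If $m_2=2$, then $r=2$ and $c(E_2)=1-t^2$.

If $(n,m_2)=(4,2)$, then $r=2$ and $m_1=2$. Since $1+t^4$ is irreducible over $\Z$, the two Chern polynomials are $1-t^2$ and $1+t^2$.

In both cases $c_1(E_2)=0$ when $m_2=2$, and then $c_1(E_1)=-c_1(E_2)=0$.
\end{proof}

\section{Complex Osserman Tensors}\label{sec:tensors}

Let $\cA:=\C[z,\bar z]$ be the ring of polynomials in the coordinates of $V$ and their conjugates. It is a unique factorization domain, bigraded by the degrees in $z$ and in $\bar z$. Since $n\geq2$, every positive definite Hermitian form, and in particular $|z|^2$, is irreducible in $\cA$.

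Assume that $r\geq2$ and put
\[
\Psi(z):=\Phi(z)-\mu_1|z|^2I.
\]
By Proposition~\ref{prop:mult}, $\Psi(z)$ has rank one or two. Either its nonzero eigenvalues are simple, or it has a single nonzero eigenvalue, of multiplicity two.

\subsection{Simple eigenvalues}

\begin{prop}\label{prop:simple}
Suppose that $i\geq2$ and $m_i=1$. If the root of $E_i$ is $-1$, then $E_i(z)=\C Lz$ for a unitary $L$ with $L^2=I$. If the root is $1$, then $E_i(z)=\C\sigma z$ for an antiunitary $\sigma$ with $\sigma^2=\pm I$.
\end{prop}

\begin{proof}
Let $b:=\mu_i-\mu_1$. Let $c$ be the other nonzero eigenvalue of $\Psi$ if there is one, and put $c:=0$ otherwise. The matrix
\[
Q(z):=\frac{\Psi(z)\bigl(\Psi(z)-c|z|^2I\bigr)}{b(b-c)}
\]
has entries in $\cA$ of bidegree $(2,2)$, and it equals $|z|^4$ times the orthogonal projection onto $E_i(z)$.

Since $Q$ has rank one over $\cA$, we can write $Q=\varphi\,u\,v^{\mathsf T}$. Here $\varphi\in\cA$, and $u,v$ are bihomogeneous column vectors over $\cA$, each with entries having no common factor. As $Q$ is Hermitian, $\bar v$ is proportional to $u$ over the fraction field of $\cA$. It is therefore a constant multiple of $u$. So we may assume $Q=\varphi\,uu^*$, and taking traces gives
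\[
\varphi\,|u|^2=|z|^4.
\]
Let $(p,q)$ be the bidegree of $u$. By the irreducibility of $|z|^2$, we have $p+q\leq2$ and, after rescaling $u$,
\[
|u(z)|^2=|z|^{2(p+q)}.
\]
In particular $u(z)\neq0$ for $z\neq0$, and $u(z)$ spans $E_i(z)$. Hence
\[
E_i\cong\cO(-1)^{\otimes p}\otimes\overline{\cO(-1)}^{\,\otimes q},
\]
and the root of $E_i$ is $q-p$. This root is $\pm1$, so $p+q=1$.

Thus $u$ is a unitary map $L$ if the root is $-1$, and an antiunitary map $\sigma$ if the root is $1$. By Lemma~\ref{lem:dual}, $u(u(z))\in\C z$ for all $z$, so the linear map $u\circ u$ is a scalar of modulus one. In the unitary case we multiply $L$ by a phase to get $L^2=I$. In the antiunitary case the scalar $\sigma^2$ commutes with $\sigma$, so it is real.
\end{proof}

\subsection{A double eigenvalue}
Now suppose that $m_2=2$. Then $r=2$ and $n\geq4$. Put
\[
P(z,w):=\frac{\Phi(z,w)-\mu_1\ip{z}{w}I}{\mu_2-\mu_1},\qquad P(z):=P(z,z).
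\]
Then $P(z)$ is $|z|^2$ times the orthogonal projection onto $E_2(z)$. By polarization and Eq.~\eqref{eqn:selfdual},
\begin{equation}\label{eqn:P}
P(z,w)^2=\ip{z}{w}P(z,w),\qquad\ip{P(z,w)x}{v}=\ip{P(x,v)z}{w}.
\end{equation}
When $n=4$ the two eigenvalues have the same multiplicity, and we are free to exchange them. This replaces $P(z,w)$ by $\ip{z}{w}I-P(z,w)$.

\begin{prop}\label{prop:double}
After exchanging $\mu_1$ and $\mu_2$ if necessary when $n=4$, we have
\[
P(z)=P_{Lz}+P_{\sigma z},
\]
where $L$ is unitary, $\sigma$ is antiunitary, $L^2=I$, $\sigma^2=\pm I$ and $(L\sigma)^2=-I$.
\end{prop}

\begin{proof}
\textit{Step 1: the derivative of $E_2$.}
Fix a unit vector $z$, and put $E:=E_2(z)$ and $F:=E^\perp$. For $y\perp z$ let $C(y):=P(y,z)$. By Eq.~\eqref{eqn:P}, the operator
\[
P(z+\varepsilon y,z)=P(z)+\varepsilon C(y)
\]
is idempotent for all $\varepsilon$. Hence $C(y)E\subseteq F$, $C(y)F\subseteq E$ and $C(y)^2=0$. Define two maps $E\to F$ by
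\[
\alpha(y):=P(y,z)|_E,\qquad\beta(y):=P(z,y)|_E.
\]
The first is linear in $y$ and the second is antilinear. Since $C(y)|_F=\beta(y)^*$, we have
\begin{equation}\label{eqn:ab}
\alpha(y)\beta(y)^*=0.
\end{equation}
The derivative of $z\mapsto E_2(z)$ in the real direction $y$ is $\alpha(y)+\beta(y)\in\Hom(E,F)$. Because the second projection $\Gamma_2\to\PP$ is a submersion,
\begin{equation}\label{eqn:onto}
\text{for each nonzero $x\in E$, the real linear map $y\mapsto\alpha(y)x+\beta(y)x$ is onto $F$.}
\end{equation}

Next define
\begin{align*}
K(z)&:=\{x\in V:\ P(z,w)x=\ip{z}{w}x\ \text{ for all }w\},\\
K'(z)&:=\{x\in V:\ P(w,z)x=\ip{w}{z}x\ \text{ for all }w\}.
\end{align*}
Then $K(z)$ is the kernel of a matrix that is linear in $z$, and $K'(z)$ is the kernel of a matrix that is antilinear in $z$. Taking $w=z$ and $w=y\perp z$, we see that both are subspaces of $E$, namely
\[
K(z)=\bigcap_{y\perp z}\ker\beta(y),\qquad K'(z)=\bigcap_{y\perp z}\ker\alpha(y).
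\]

\textit{Step 2: $\alpha$ and $\beta$ are generically nonzero.}
Suppose that $\beta$ vanishes at every $z$. Then $E_2=K$ is a holomorphic subbundle of $\PP\times V$. Since $c_1(E_2)=0$ by Proposition~\ref{prop:mult}, its Pl\"ucker map is constant. So $E_2$ is trivial, which contradicts $c_2(E_2)=\pm t^2$. If $\alpha$ vanishes at every $z$, then $E_2=K'$ is antiholomorphic, and the same argument applies. By real analyticity, there is a dense open set $\Omega\subseteq\PP$ at whose points neither $\alpha$ nor $\beta$ is zero.

\textit{Step 3: $K(z)$ and $K'(z)$ are nonzero.}
Let $\C z\in\Omega$. For generic $y$, both $\alpha(y)$ and $\beta(y)$ are nonzero. Since $\dim E=2$, Eq.~\eqref{eqn:ab} shows that both then have rank one, and that
\begin{equation}\label{eqn:perp}
\ker\alpha(y)=E\cap\bigl(\ker\beta(y)\bigr)^\perp.
\end{equation}
Thus $\{\alpha(y)\}$ and $\{\beta(y)\}$ are complex vector spaces of maps of rank at most one. In such a space the nonzero maps have a common kernel or a common image. Indeed, two maps of rank one with different kernels and different images have a sum of rank two.

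Suppose that one of the two spaces has a common kernel $\C x$ and the other has a common image. Then the map in \eqref{eqn:onto} takes values in a complex line. This is impossible, since $\dim F=n-2\geq2$. So either both spaces have a common kernel, or both have a common image.

In the first case $K(z)$ and $K'(z)$ are nonzero. In the second case \eqref{eqn:onto} gives $\dim F\leq2$, so $n=4$. Exchanging the eigenvalues then replaces $(\alpha,\beta)$ by $(-\beta^*,-\alpha^*)$, and turns the second case into the first.

The condition that both $K(z)$ and $K'(z)$ be nonzero defines a closed real analytic subset of $\PP$. If $n\geq5$, this subset contains $\Omega$, so it is $\PP$. If $n=4$, its union with the corresponding subset for the exchanged eigenvalues contains $\Omega$, so one of the two subsets is $\PP$. After making the exchange if necessary, we may assume that $K(z)\neq0$ and $K'(z)\neq0$ for every $z\neq0$.

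\textit{Step 4: two involutions.}
If $K(z)=E$, then $\beta$ vanishes at $z$, and \eqref{eqn:onto} fails for $x\in K'(z)$. Hence $\dim K(z)=1$ for all $z\neq0$, and in the same way $\dim K'(z)=1$. It follows that $K$ is a holomorphic map $\PP\to\PP$ and $K'$ is an antiholomorphic one.

We have $x\in K(z)$ if and only if $\ip{P(z,w)x}{v}=\ip{z}{w}\ip{x}{v}$ for all $w,v$. By Eq.~\eqref{eqn:P}, this condition is symmetric in $z$ and $x$. Similarly, $x\in K'(z)$ if and only if $\ip{P(w,z)x}{v}=\ip{w}{z}\ip{x}{v}$ for all $w,v$. By Eq.~\eqref{eqn:P} and complex conjugation, this is equivalent to $\ip{P(v,x)z}{w}=\ip{v}{x}\ip{z}{w}$ for all $w,v$, that is, to $z\in K'(x)$.

So $K$ and $K'$ are involutions of $\PP$. Every holomorphic automorphism of $\PP$ is projective linear. Therefore
\[
K(z)=\C Lz,\qquad K'(z)=\C\sigma z,
\]
where $L$ is linear, $\sigma$ is antilinear, both are invertible, and $L^2$ and $\sigma^2$ are scalars. By Eq.~\eqref{eqn:perp}, the two lines are orthogonal on $\Omega$, and hence everywhere.

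\textit{Step 5: normalization.}
Put $q_1:=|Lz|^2$ and $q_2:=|\sigma z|^2$. Both are irreducible in $\cA$. Since $E_2(z)$ is the orthogonal sum of $\C Lz$ and $\C\sigma z$,
\[
q_1q_2\,P(z)=|z|^2\bigl(q_2P_{Lz}+q_1P_{\sigma z}\bigr).
\]
Suppose that $q_1$ is not proportional to $|z|^2$. Then $q_1$ divides $q_2P_{Lz}$. The entries of $P_{Lz}$ are products of two polynomials of degree one, so $q_2=\kappa q_1$ for a constant $\kappa>0$. This gives
\[
\kappa q_1P(z)=|z|^2(\kappa P_{Lz}+P_{\sigma z}).
\]
Hence $|z|^2$ divides $P(z)$, which has bidegree $(1,1)$. Then $E_2$ is constant, contradicting $c_2(E_2)\neq0$. So $q_1$ is proportional to $|z|^2$, and by the same argument so is $q_2$.

After rescaling, $L$ is unitary and $\sigma$ is antiunitary. As in Proposition~\ref{prop:simple}, we may take $L^2=I$, and we have $\sigma^2=\pm I$. Finally $(L\sigma)^2=-I$ by Eq.~\eqref{eqn:orth}.
\end{proof}

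\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $R$ be complex Osserman. If $r=1$, then $\Phi(z)=\mu_1|z|^2I$. If $m_2=2$, then Eq.~\eqref{eqn:model} follows from Proposition~\ref{prop:double}, with $b=c$. Otherwise $\Psi$ has one or two nonzero eigenvalues, all simple. If there are two, their eigenbundles have different roots by Proposition~\ref{prop:chern}. So Proposition~\ref{prop:simple} gives $\Psi(z)=bP_{Lz}+cP_{\sigma z}$. If $bc\neq0$, the two eigenlines are orthogonal, and $(L\sigma)^2=-I$ by Eq.~\eqref{eqn:orth}.

The converse and the existence statement follow from Lemma~\ref{lem:models}. The uniqueness statement is Lemma~\ref{lem:basic}(2).
\end{proof}

\begin{rmk}\label{rmk:two}
If $bc\neq0$, then $n$ is even and there are two cases. Either $\sigma^2=-I$ and $L$ commutes with $\sigma$, or $\sigma^2=I$ and $L$ anticommutes with $\sigma$.

If $n=2$, we can always arrange that $b=0$. Indeed, when $r=2$ the two eigenbundles have roots $1$ and $-1$, and we may take $E_1$ to be the one with root $-1$.
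\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
With $s$ as in Eq.~\eqref{eqn:s}, the polarization of Eq.~\eqref{eqn:model} is
\begin{equation}\label{eqn:polar}
\ip{\Phi(z,w)x}{v}=a\ip{z}{w}\ip{x}{v}+b\ip{Lx}{w}\ip{Lz}{v}+c\,s(z,x)\overline{s(w,v)}.
\end{equation}
By Lemma~\ref{lem:basic}(3), this is symmetric in $z$ and $x$. In terms of the induced Hermitian product on $\Lambda^2V$, the symmetry reads
\begin{equation}\label{eqn:wedge}
\bigl\langle(aI-b\,\Lambda^2L)(z\wedge x),\,w\wedge v\bigr\rangle=-c\,\bigl(s(z,x)-s(x,z)\bigr)\overline{s(w,v)}.
\end{equation}

Let $n\geq3$, and choose an orthonormal basis $e_1,\dots,e_n$ of eigenvectors of $L$. The Hermitian form on the left of Eq.~\eqref{eqn:wedge} is diagonal in the basis $e_i\wedge e_j$. Suppose that $c\neq0$ and $\sigma^2=-I$. Then the form on the right has rank one, so only one diagonal entry is nonzero. This means that $s(e_i,e_j)\neq0$ for only one pair $i<j$, which contradicts the nondegeneracy of $s$. Hence $c=0$ or $\sigma^2=I$, and in either case
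\[
aI=b\,\Lambda^2L.
\]
If $b=0$, then $a=0$, and we obtain either the zero tensor or the second family in the theorem. If $b\neq0$, then $\Lambda^2L$ is scalar, so $L=\pm I$ because $n\geq3$. Now $c\neq0$ would force $\sigma^2=(L\sigma)^2=-I$, which we have excluded. So $c=0$, and $H=a+b$ is constant.

Let $n=2$, and take $b=0$ by Remark~\ref{rmk:two}. If $c=0$ or $\sigma^2=-I$, then $H=a$ is constant. If $c\neq0$ and $\sigma^2=I$, then Eq.~\eqref{eqn:wedge} gives $a=0$.

Finally, the form $\ip{\Phi(z,w)x}{v}$ is symmetric in $z,x$ and in $w,v$, so it is determined by $H$ through polarization. When $H$ is constant, this gives
\begin{equation}\label{eqn:spaceform}
\Phi(z)=\tfrac12H\bigl(|z|^2I+P_z\bigr).
\end{equation}
Thus both families have at most two distinct eigenvalues.
\end{proof}

\begin{defn}
A curvature tensor satisfying the K\"ahler identity is \emph{exceptional} if $\Phi(z)=cP_{\sigma z}$ with $c\neq0$ and $\sigma^2=I$.
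\end{defn}

Exceptional tensors exist for all $n\geq2$: by Lemma~\ref{lem:basic}(3), the $(2,2)$-component of $-cR_\sigma$ is one. Their holomorphic sectional curvature $H(z)=c|s(z,z)|^2$ is not constant.

\section{The Second Bianchi Identity}\label{sec:bianchi}

In the next two propositions, $(U,g,J)$ is an almost Hermitian manifold of real dimension $2n\geq4$ whose curvature tensor is exceptional at every point. We identify $TU$ with $T^{1,0}U$ by $x\mapsto x'$. By Eq.~\eqref{eqn:polar},
\begin{equation}\label{eqn:exc}
\Phi(z,w)x=c\,s(z,x)\,\sigma w,\qquad\ip{\Phi(z,w)x}{v}=c\,s(z,x)\overline{s(w,v)}.
\end{equation}
The function $c$ is smooth, since it is the complex trace of $\Phi(z)$ for a unit vector $z$. The second formula describes a smooth Hermitian form of constant rank one on $S^2T^{1,0}U$. Hence $s$, and with it $\sigma$, can be chosen smoothly near any point. We write $s_z:=s(z,\cdot)$, and $\iota$ for contraction.

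\begin{prop}\label{prop:parallel}
The almost complex structure of $U$ is parallel.
\end{prop}

\begin{proof}
Let $\omega:=g(J\cdot,\cdot)$. The K\"ahler identity says that $R(x,y)\cdot\omega=0$. Differentiate this relation and take the cyclic sum. By the second Bianchi identity,
\begin{equation}\label{eqn:cyclic}
R(x,y)\cdot\nabla_u\omega+R(y,u)\cdot\nabla_x\omega+R(u,x)\cdot\nabla_y\omega=0.
\end{equation}
The form $\nabla_u\omega$ has type $(2,0)+(0,2)$. Fix a point with tangent space $V$. For a complexified tangent vector $u$, let $\eta_u\in\Lambda^2V^*$ be the restriction of $\nabla_u\omega$ to $V^{1,0}\cong V$. Since $\nabla\omega$ is real, it suffices to show that $\eta=0$.

The operators $R(x,y)$ preserve $V^{1,0}$, so Eq.~\eqref{eqn:cyclic} holds with $\eta$ in place of $\nabla\omega$. By Eqs.~\eqref{eqn:kahler} and~\eqref{eqn:exc}, for every $\theta\in\Lambda^2V^*$,
\[
R(z',w'')\cdot\theta=-\tfrac c2\;s_z\wedge\iota_{\sigma w}\theta.
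\]

\textit{Step 1.}
Apply Eq.~\eqref{eqn:cyclic} to the triple $(z',w'',v'')$. Since $R(w'',v'')=0$, we obtain
\[
s_z\wedge\bigl(\iota_{\sigma w}\eta_{v''}-\iota_{\sigma v}\eta_{w''}\bigr)=0\qquad\text{for all }z.
\]
The forms $s_z$ exhaust $V^*$ and $n\geq2$, so the expression in parentheses is zero. Therefore the trilinear form $(\sigma v,\sigma w,x)\mapsto\eta_{v''}(\sigma w,x)$ is symmetric in its first two arguments and alternating in its last two. Such a form is zero. Hence $\eta_{v''}=0$.

\textit{Step 2.}
Apply Eq.~\eqref{eqn:cyclic} to the triple $(z',x',w'')$. We obtain
\[
s_x\wedge\iota_{\sigma w}\eta_{z'}=s_z\wedge\iota_{\sigma w}\eta_{x'}.
\]
For fixed $w$, define an endomorphism $T_w$ of $V^*$ by $T_ws_z:=\iota_{\sigma w}\eta_{z'}$. The equation says that $T_w$ acts by zero on $\Lambda^2V^*$ as a derivation. If $n\geq3$, this representation of $\mathfrak{gl}(V^*)$ is faithful. So $T_w=0$ for all $w$, and $\eta_{z'}=0$.

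If $n=2$, the equation says that $\tr T_w=0$. Write $\eta_{z'}=\lambda(z)\theta_0$, where $\lambda\in V^*$ and $\theta_0$ spans $\Lambda^2V^*$. Define $z_w$ by $s_{z_w}=\iota_{\sigma w}\theta_0$. Then $T_ws_z=\lambda(z)s_{z_w}$, so $\tr T_w=\lambda(z_w)$. The map $w\mapsto z_w$ is onto, so $\lambda=0$.
\end{proof}

\begin{prop}\label{prop:empty}
The manifold $U$ is empty.
\end{prop}

\begin{proof}
Suppose not. By Proposition~\ref{prop:parallel}, $U$ is K\"ahler. We work on an open set where $s$ has been chosen smoothly. By Eqs.~\eqref{eqn:PhiR} and~\eqref{eqn:exc},
\[
4R(z',w'',x',v'')=c\,s(z,x)\overline{s(w,v)}.
\]
On a K\"ahler manifold, the second Bianchi identity says that $(\nabla_{u''}R)(z',w'',x',v'')$ is symmetric in $u$ and $w$. Regard this expression as a bilinear form in $(z,x)$, and reduce it modulo $\C s$. We get
\[
\overline{s(w,v)}\;\nabla_{u''}s\ \equiv\ \overline{s(u,v)}\;\nabla_{w''}s\pmod{\C s}.
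\]
Given $u$, choose $v\neq0$ with $s(u,v)=0$, and then $w$ with $s(w,v)\neq0$. This shows that $\nabla_{u''}s\in\C s$.

The complexification of $\sigma$ is the sum of a map $\sigma_1\colon T^{1,0}U\to T^{0,1}U$ and its complex conjugate $\sigma_2\colon T^{0,1}U\to T^{1,0}U$. We have $s(z,x)=2g(\sigma_1z',x')$, so $\nabla_{u''}\sigma_1\in\C\sigma_1$. Since $\sigma^2=I$, we have $\sigma_2=\sigma_1^{-1}$, and therefore $\nabla_{u''}\sigma_2\in\C\sigma_2$. Complex conjugation now gives $\nabla_{u'}\sigma_1\in\C\sigma_1$.

Thus the line bundle $\C s$ is parallel, and so it is preserved by the curvature. Choose a unit vector $z$ with $\sigma z=z$. By Eqs.~\eqref{eqn:kahler} and~\eqref{eqn:exc}, $R(z',z'')$ acts on $T^{1,0}U\cong TU$ by $x\mapsto\frac c2s_z(x)z$. Hence
\[
R(z',z'')\cdot s=-c\;s_z\otimes s_z.
\]
This form has rank one, whereas $s$ has rank $n\geq2$. It is therefore not a multiple of $s$, a contradiction.
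\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If the holomorphic sectional curvature is constant, then $M$ is complex Osserman by Eq.~\eqref{eqn:spaceform}.

Conversely, let $M$ be pointwise complex Osserman, and let $U$ be the set of points at which $H$ is not constant on the unit sphere. This set is open, and by Theorem~\ref{thm:C} the curvature tensor is exceptional at each of its points. By Proposition~\ref{prop:empty}, $U$ is empty. So $H$ is a function on $M$, and Eq.~\eqref{eqn:spaceform} holds everywhere.

The real trace of $\Phi(z)$ is $\Ric(z,z)+\Ric(Jz,Jz)=2\Ric(z,z)$. Hence
\[
\Ric=\tfrac12(n+1)H\,g.
\]
Since $M$ is connected and has dimension at least four, the contracted Bianchi identity shows that $H$ is constant.
\end{proof}

\appendix

\section{Bundles whose Chern roots are roots of unity}

The following result, used in Proposition~\ref{prop:mult}, does not involve curvature. It is in the spirit of \cite{GHS82}, and its proof rests on Schwarzenberger's integrality conditions \cite[Appendix One]{Hir66}.

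\begin{prop}\label{prop:roots}
Let $E$ be a topological complex vector bundle of rank $m\geq1$ on $\C\PP^{n-1}$, where $2m\leq n$ and $(n,m)\neq(4,2)$. Suppose that
\[
c(E)=\prod_{j=1}^m(1+\zeta_jt),
\]
where $\zeta_1,\dots,\zeta_m$ are distinct roots of unity. Then every $\zeta_j$ is $1$ or $-1$.
\end{prop}

\begin{proof}
If $m=1$, then $\zeta_1$ is an integer and there is nothing to prove. Assume that $m\geq2$, and put $d:=\max(3,m)$. The hypotheses give $d\leq n-m$.

\textit{Step 1.}
The group $K^0(\C\PP^{n-1})$ is generated by the line bundles $\cO(k)$. Hence there are integers $n_k$, almost all zero, such that
\[
\sum_je^{\zeta_jt}\equiv\ch(E)\equiv\sum_kn_ke^{kt}\pmod{t^n}.
\]
It follows that $\sum_jf(\zeta_j)=\sum_kn_kf(k)$ for every polynomial $f$ of degree at most $n-1$. In particular,
\begin{equation}\label{eqn:integral}
\sum_jf(\zeta_j)\in\Z\qquad\text{if $\deg f\leq n-1$ and $f(\Z)\subseteq\Z$.}
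\end{equation}

\textit{Step 2.}
For $e\geq3$ consider the integer-valued polynomial
\[
f_e(X):=\binom{X+\lfloor e/2\rfloor}{e}.
\]
It has degree $e$, and all its zeros are integers. Let $|\zeta|=1$. Then
\[
|f_3(\zeta)|=\frac{|\zeta^2-1|}{6}\leq\frac13,
\]
with equality only for $\zeta=\pm i$. Moreover
\[
f_{e+1}(X)=f_e(X)\,\frac{X\pm\lfloor(e+1)/2\rfloor}{e+1},
\]
and $\lfloor(e+1)/2\rfloor+1\leq e$ for $e\geq3$. So $(e+1)|f_{e+1}(\zeta)|\leq e|f_e(\zeta)|$. By induction, $|f_d(\zeta)|\leq1/d$, and the inequality is strict unless $\zeta=\pm i$.

If $m=2$, then $m<d$. If $m\geq3$, then $m=d$, and some $\zeta_j$ is different from $\pm i$. In both cases
\begin{equation}\label{eqn:small}
\sum_j|f_d(\zeta_j)|<1.
\end{equation}

\textit{Step 3.}
For $0\leq l\leq m-1$, the polynomial $X^lf_d(X)$ is integer-valued and has degree at most $d+m-1\leq n-1$. By Eqs.~\eqref{eqn:integral} and~\eqref{eqn:small},
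\[
\sum_j\zeta_j^{\,l}f_d(\zeta_j)=0\qquad(0\leq l\leq m-1).
\]
The $\zeta_j$ are distinct, so the Vandermonde matrix $(\zeta_j^{\,l})$ is invertible, and $f_d(\zeta_j)=0$ for every $j$. Thus each $\zeta_j$ is an integer of modulus one.
\end{proof}

\end{document}
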